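\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\ind{{\mathbf 1}}
\def\bN{{\mathbf N}}
\def\Pcal{{\mathcal P}}
\def\Bin{\mathrm{Bin}}
\def\Poi{\mathrm{Poi}}
\def\Id{\mathrm{Id}}
\def\Aut{\mathrm{Aut}}
\def\tr{\mathrm{tr}\,}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sharp asymptotics for the orientability\\ of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $h$-uniform hypergraph is $(\ell,k)$-orientable if every hyperedge can select $\ell$ of its vertices with no vertex selected more than $k$ times. Lelarge found the density $c^*$ at which the random hypergraph $H_{n,m,h}$ ceases to be orientable. For all parameters covered by his theorem, we compute the probability of orientability up to a factor $1+o(1)$, uniformly from $m=c^*n$ to the capacity $m=kn/\ell$. This gives an asymptotic enumeration of orientable hypergraphs. Below the threshold we obtain the complementary probability with the same precision. The proof uses an interpolation bound to identify the local structure of the conditioned hypergraph, and then counts the fixed points of a message-passing rule.
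\end{abstract}

{\bf AMS Subject Headings:} 05C80, 05C30, 60F10, 68Q87.

\section{Introduction}

Fix integers $h>\ell\geq1$ and $k\geq1$, put $r=h-\ell$, and assume that $\max(r,k)\geq2$. An $(\ell,k)$-orientation of an $h$-uniform hypergraph selects $\ell$ vertices in each hyperedge, using no vertex more than $k$ times. Let $H_{n,m,h}$ be uniformly distributed over the $h$-uniform hypergraphs with $n$ labelled vertices and $m$ hyperedges, and let $P_{n,m}$ be the probability that it has such an orientation. Under these assumptions, Lelarge \cite[Theorem 1]{L} gave an explicit $c^*=c^*_{h,\ell,k}$ such that $P_{n,\lfloor cn\rfloor}$ tends to $1$ for $c<c^*$ and to $0$ for $c>c^*$. Clearly $P_{n,m}=0$ if $\ell m>kn$. We determine $P_{n,m}$ asymptotically for all $m$ between $c^*n$ and $kn/\ell$.

For $\eta>0$ and $z\geq0$, define integer random variables $X,Y\geq0$ and a number $t$ by
\[
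\PP(Y=j)=\frac{\eta^jz^{(k-j)^+}}{j!\,Z_B},\qquad
t=\frac{\EE[Y;Y>k]}{\EE[Y;Y\leq k]},\qquad
\PP(X=j)=\binom hj\frac{t^jz^{(r-j)^+}}{Z_A}.
\]
Here $Z_A,Z_B$ are normalising constants, and we use $0^0=1$ and $0\log0=0$. Put
\[
c(\eta,z)=\frac{\EE[Y;Y>k]}{\EE[X;X>r]},\qquad
\bar f(\eta,z)=c(\eta,z)\,\EE(X-r)^+-k\,\PP(Y>k).
\]
We will show that for each $c\in[c^*,k/\ell]$, the equations $c(\eta,z)=c$ and $\bar f(\eta,z)=0$ have exactly one solution with $z\in[0,1]$. As $c$ increases, $z$ decreases from $1$ to $0$. At this solution set
\begin{gather*}
I(c)=\eta\,\frac{1+t}{t+z}+(k-\ell c)\log z-c\log\frac{Z_A}{(t+z)^h}-\log Z_B,\\
\rho=\frac{r(r+1)\PP(X=r+1)}{\EE[X;X>r]}\cdot\frac{k(k+1)\PP(Y=k+1)}{\EE[Y;Y>k]},\\
\lambda=1-\frac{\eta\,\partial_\eta c}{c},\qquad
\sigma^2=z\Big(\partial_z\bar f-\frac{\partial_zc}{\partial_\eta c}\,\partial_\eta\bar f\Big).
\end{gather*}
We will see that $\rho,\lambda<1$, that $\sigma^2>0$ for $c<k/\ell$, and that $I(c)>0$ for $c>c^*$. A last explicit constant $\kappa=\kappa(c)>0$, given in (\ref{eq:kappa}), accounts for the absence of repeated vertices and repeated hyperedges.

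\begin{theorem}\label{th:main}
Let $c=m/n$ and $u=kn-\ell m$. Uniformly for $c^*n\leq m\leq kn/\ell$,
\[
P_{n,m}=(1+o(1))\,\kappa\sqrt{\frac{1-\rho}{1-\lambda}}\;\Theta_n\,e^{-nI(c)},\qquad
\Theta_n=\frac{u^ue^{-u}}{u!}\sqrt{\frac{u}{n\sigma^2}}\sum_{d\geq0}z^de^{-d^2/(2n\sigma^2)},
\]
with $\Theta_n=1$ if $u=0$. In particular,
\[
\Theta_n\sim\frac1{(1-z)\sqrt{2\pi n\sigma^2}}\quad\text{if }\frac{m-c^*n}{\sqrt n}\to\infty\text{ and }u\to\infty,\qquad
\Theta_n\sim\frac{u^ue^{-u}}{u!}\quad\text{if }u=o(n).
\]
\end{theorem}

Multiplying by $\binom{\binom nh}{m}$ gives the number of orientable hypergraphs. As an illustration, take $\ell=k=1$ and $m=n$, which corresponds to a completely full cuckoo hash table. Then $t=e^\eta-1$, where $\eta t=h(t-\eta)$, and
\[
P_{n,n}\sim e^{\rho/2}\sqrt{\frac{1-\rho}{1-\lambda}}\Big((t+h)e^{-\eta(1+t)/t}\Big)^n,\qquad
\rho=\frac{(h-1)\eta}t,\quad\lambda=\frac{\eta^2e^\eta}{t^2}.
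\]
For $h=3$ this is $C\beta^n$, with $C\approx1.569$ and $\beta\approx0.9286$.

The threshold was obtained for graphs in \cite{CSW,FR}, for $\ell=k=1$ in \cite{DGM,FP,FM}, for $\ell=1$ in \cite{FKP}, and for large $k$ by Gao and Wormald \cite{GW}. Lelarge \cite{L} settled the general case, and Leconte, Lelarge and Massouli\'e \cite{LLM} allowed a vertex to be selected several times by one hyperedge. These results are zero-one laws. Combined with Azuma's inequality, \cite[Theorem 2]{L} shows that $P_{n,m}$ is exponentially small above the threshold, but does not give the rate. Drmota and Kutzelnigg \cite{DK} obtained precise asymptotics for two choices and unit capacity. That case has $r=k=1$ and is excluded here, as it is in \cite[Theorem 1]{L}. For more choices, failure probabilities are bounded in \cite{Yeo}. For $\ell=k=1$, Zhang and Ren \cite{ZR} recently gave an algorithm that evaluates them exactly at each finite size.

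Our second result treats the other side of the threshold. The \emph{excess} of an $h$-uniform hypergraph $F$ with $v(F)$ vertices and $m(F)$ hyperedges is $(h-1)m(F)-v(F)$. Among the minimal non-orientable hypergraphs, let $\mathcal O$ be the family of those with the least excess $j_0$, up to isomorphism. This family is finite.

\begin{theorem}\label{th:below}
Let $\bar\Phi$ be the standard normal tail function and fix $\eps>0$. Uniformly for $\eps\leq c=m/n\leq c^*$,
\[
1-P_{n,m}=(1+o(1))\bigg(n^{-j_0}\sum_{F\in\mathcal O}\frac{(c\,h!)^{m(F)}}{|\Aut F|}+\bar\Phi\Big((c^*-c)\sqrt{nI''(c^*)}\Big)\bigg).
\]
\end{theorem}

Several of our tools come from earlier work. The message-passing rule and the convex-concave argument in Lemma \ref{lem:tree} follow \cite{L}, and the core is that of \cite{GW}. Counting graphs together with their messages is the ``core forging'' method of Coja-Oghlan, Cooley, Kang and Skubch \cite{CCKS}, who applied it to typical $k$-cores. Our tilted laws are of the kind predicted by Rivoire's cavity method for large deviations \cite{R}. Lemma \ref{lem:interp} is a form of the interpolation method \cite{FL,BGT}, and its averaging step is related to the pinning lemma \cite{M}. We also use a law of large numbers from \cite{LLM}, stated in Section \ref{sec:core}.

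Section \ref{sec:over} introduces the messages and outlines the proof. Section \ref{sec:planted} studies a planted model. Sections \ref{sec:interp} and \ref{sec:core} show that this model describes a hypergraph conditioned to be orientable. Section \ref{sec:final} proves the two theorems.

\section{Messages and overview of the proof}\label{sec:over}

We draw the hyperedges as $m$ independent uniform elements of $[n]^h$. Call the outcome \emph{simple} if they form $m$ distinct sets of size $h$. Conditioned on being simple, it is $H_{n,m,h}$. Put $j_h=2$ if $h=2$ and $j_h=1$ otherwise. It is standard that
\begin{equation}\label{eq:simple}
\PP(\text{simple})=\exp\Big(-\sum_{j=1}^{j_h}\frac{(ch(h-1))^j}{2j}\Big)+o(1).
\end{equation}

Let $G$ be the incidence multigraph between the set $A$ of hyperedges and the set $B$ of vertices. We speak of its \emph{nodes} and \emph{links}. The \emph{excess} of a subgraph is its number of links minus its number of nodes. Node $i$ has \emph{threshold} $w_i=r$ if $i\in A$ and $w_i=k$ if $i\in B$. For a set $W$ of nodes spanning $e(W)$ links, put
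\[
f(W)=e(W)-\sum_{i\in W}w_i,\qquad\Delta(G)=\max_Wf(W)\geq0.
\]
An orientation exists if and only if each link can be given to one of its ends, with node $i$ receiving at most $w_i$ links. By Hall's theorem, this is equivalent to $\Delta(G)=0$.

\emph{Peeling} repeatedly deletes nodes whose degree is at most their threshold. It preserves $\Delta$, and what remains at the end is the \emph{core}. Adding a \emph{loop} at $i$ means lowering $w_i$ by one.

A message vector $\chi$ puts a value in $\{0,1\}$ on each direction of each link. In $\Pcal(\chi)$, node $i$ sends $1$ along a link if and only if it receives in $\chi$ at least $w_i$ ones along its other links. This is the operator $\Pcal_G$ of \cite{L}, with the messages sent by $B$ complemented. It is monotone, so it has a largest fixed point $\chi^*=\lim_j\Pcal^j(\ind)$.

Let $\chi$ be any fixed point, and let $S_i$ be the number of ones received by $i$. There are three kinds of nodes.
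\begin{itemize}
\item A \emph{heavy} node has $S_i>w_i$ and sends $1$ on all links.
\item A \emph{tight} node has $S_i=w_i$ and sends $1$ exactly where it receives $0$.
\item A \emph{free} node has $S_i<w_i$ and sends $0$ on all links.
\end{itemize}
A link has \emph{type} $xy$ if its vertex sends $x$ and its hyperedge sends $y$. Let $\bN=(N_{00},N_{10},N_{01},N_{11})$ count the types. The links of type $11$ are those between heavy nodes. The links of type $00$ are those between free nodes. They form the \emph{free graph}, to which we give the thresholds $w_i'=w_i-S_i\geq1$. We direct every other link as its message $1$ travels.

Write $f(\chi)$ for the value of $f$ on the heavy nodes. Since $\sum_iS_i=hm+N_{11}-N_{00}$,
\begin{equation}\label{eq:f}
f(\chi)=\sum_{i\in A}(S_i-r)^+-k\,\#\{i\in B:S_i>k\}=\sum_{i\text{ free}}w_i'-N_{00}-u.
\end{equation}
We write the middle expression as $f^A+f^B$, where $f^A$ is the sum over $A$.

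\begin{lemma}\label{lem:max}
A fixed point $\chi$ on a finite graph equals $\chi^*$ if and only if
(a) the free graph has an empty core, and
(b) there is no directed cycle of tight nodes.
The heavy nodes of $\chi^*$ form the core.
\end{lemma}

\begin{proof}
Any $\chi'$ with $\Pcal(\chi')\geq\chi'$ satisfies $\chi'\leq\chi^*$. Applied to the indicator of the links of the core, this shows that core nodes are heavy in $\chi^*$. The converse inclusion is clear. If (a) or (b) fails, raising all messages in the free core or on the cycle to $1$ gives such a $\chi'$, so $\chi\neq\chi^*$. These arguments apply to any positive thresholds.

It follows that a graph with positive thresholds and an empty core has only the zero fixed point. Indeed, its largest fixed point has no heavy node. Every tight node then receives a $1$ from a tight node, so any tight node would lead to a violation of (b).

Now assume (a) and (b). The restriction of $\chi^*$ to the free graph of $\chi$ is a fixed point for the thresholds $w'$, so it vanishes. Thus the free nodes still send only zeros in $\chi^*$. A message on which $\chi^*$ exceeds $\chi$ is therefore sent by a tight node, backwards along a directed link. That node must itself receive such a message. Repeating the argument produces a directed cycle of tight nodes.
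\end{proof}

The proof of Theorem \ref{th:main} goes as follows. We count pairs $(G,\chi)$ with $f(\chi)\leq0$ under a tilt $z^{f(\chi)}$, where $z$ is chosen to give $f(\chi)$ mean zero. Near the tilted mean of $\bN$, this is a Gaussian sum, which contributes $(1-\rho)^{-1}(1-\lambda)^{-1/2}$. Conditions (a) and (b) contribute $(1-\rho)^{3/2}$, and the core is then orientable with high probability (w.h.p.).

The main difficulty is to exclude all other values of $\bN$. For this we bound $\EE z^{\Delta}$ by replacing hyperedges with loops. The bound remains valid after a small proportion of the neighbourhoods has been revealed, so it determines the local limit of $G$ given $\Delta=0$. When $u=o(n)$ the Gaussian sum degenerates, and we treat the free graph as a Poisson forest instead.

\section{Analysis of the planted model}\label{sec:planted}

\subsection{Stars and trees}

Fix $(\eta,z)$ and let $c=c(\eta,z)$. Put $p=t/(t+z)=\PP(Y\geq k)$ and, if $z>0$, $\xi=\eta/z$.

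A \emph{hyperedge star} has $h$ half-links, and a uniform subset of $X$ of them receives $1$. A \emph{vertex star} has $Y$ half-links receiving $1$ and an independent $\Poi(\zeta)$ number receiving $0$, where $\zeta=c\,(h\PP(X<r)+r\PP(X=r))$. The rule $\Pcal$ gives the outgoing messages, and hence the types.

The mean type counts of a vertex star, and $c$ times those of a hyperedge star, are both equal to
\begin{equation}\label{eq:mu}
\mu=(\mu_{00},\mu_{10},\mu_{01},\mu_{11})=\frac{(\zeta z,\ \zeta t,\ \eta,\ \eta t)}{t+z}.
\end{equation}
Indeed, on both sides $t\mu_{00}=z\mu_{10}$ and $\mu_{11}=t\mu_{01}$. The choice of $c$ makes $\mu_{11}$ agree, and the choice of $\zeta$ makes $\mu_{00}+\mu_{10}$ agree. When $z=0$ there are no free nodes, and we discard the type $00$.

Let $\QQ$ be the law of $m=cn$ hyperedge stars and $n$ vertex stars, all independent, with total type counts $\bN^A$ and $\bN^B$. If $\bN^A=\bN^B$, match the half-links of each type uniformly. This produces a graph with a fixed point. Put $\Pi(\bN)=\prod_i\PP(\Poi(n\mu_i)=N_i)$.

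\begin{lemma}\label{lem:count}
Let $\chi$ be a fixed point on $G$, with no free node if $z=0$. Then
\[
\PP(G)=n^{-hm}=e^{-nI(c)}\,z^{-f(\chi)}\,\QQ(G,\chi)/\Pi(\bN).
\]
\end{lemma}

\begin{proof}
The factorials in the laws of the vertex stars cancel against the number of matchings that give $G$. By (\ref{eq:f}),
\[
\QQ(G,\chi)=\frac{t^{N_{10}+N_{11}}\eta^{N_{01}+N_{11}}\zeta^{N_{00}+N_{10}}z^{f(\chi)+u+N_{00}}e^{-n\zeta}}{Z_A^mZ_B^n\prod_iN_i!}.
\]
Divide by $\Pi(\bN)$ and use (\ref{eq:mu}).
\end{proof}

The \emph{planted tree} starts from a vertex star. Across each link of type $i$ we attach an independent star, size-biased by its number of half-links of type $i$. Define $X'$ and $Y'$ by
\[
\PP(X'=j)\propto\binom{h-1}jt^jz^{(r-1-j)^+},\qquad\PP(Y'=j)\propto\frac{\eta^j}{j!}z^{(k-1-j)^+}.
\]
A hyperedge sending $y$ to its parent receives $X'$ ones from its $h-1$ children, conditioned on $\ind(X'\geq r)=y$. A vertex sending $x$ receives $Y'$ ones, conditioned on $\ind(Y'\geq k)=x$, and $\Poi(\zeta)$ zeros. \emph{These laws do not depend on the message received from the parent.}

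Let $\mathsf T$ be the product of the two mean offspring matrices,
\[
\mathsf T=\begin{pmatrix}\zeta&\EE[Y'|Y'<k]\\ \zeta&\EE[Y'|Y'\geq k]\end{pmatrix}
\begin{pmatrix}h-1-\EE[X'|X'<r]&\EE[X'|X'<r]\\ h-1-\EE[X'|X'\geq r]&\EE[X'|X'\geq r]\end{pmatrix}.
\]
The constant in Theorem \ref{th:main} is
\begin{equation}\label{eq:kappa}
\kappa=\exp\sum_{j=1}^{j_h}\frac{(ch(h-1))^j+\rho^j-\tr\mathsf T^j}{2j}.
\end{equation}

Given the message $s$ that a node sends to its parent, let $\rho_A^s$ or $\rho_B^s$ be the mean number of children whose message is pivotal for it:
\begin{align*}
\rho_A^1&=r\,\PP(X'=r|X'\geq r),&\rho_A^0&=\ell\,\PP(X'=r-1|X'<r),\\
\rho_B^1&=k\,\PP(Y'=k|Y'\geq k),&\rho_B^0&=\zeta\,\PP(Y'=k-1|Y'<k).
\end{align*}
Counting pairs of an incoming and an outgoing link at a tight node gives $\mu_{01}\rho_A^1=\mu_{10}\rho_A^0$ and $\mu_{10}\rho_B^1=\mu_{01}\rho_B^0$. Hence
\begin{equation}\label{eq:rho}
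\rho=\rho_A^1\rho_B^1=\rho_A^0\rho_B^0,\qquad\rho_B^0=\rho_B^1\,\zeta t/\eta.
\end{equation}

Next observe that
\begin{equation}\label{eq:fbar}
\frac{\bar f}{\mu_{11}}=1-\frac r{\EE[X|X>r]}-\frac k{\EE[Y|Y>k]}.
\end{equation}
For fixed $z$, we have $t=\sum_{j\geq k}\frac{\eta^j}{j!}\big/\sum_{j<k}z^{k-1-j}\frac{\eta^j}{j!}$, so $\eta\,\partial_\eta\log t\geq1$. Thus (\ref{eq:fbar}) has a positive derivative in $\eta$. It increases from $1-\frac r{r+1}-\frac k{k+1}<0$ to $\ell/h>0$, so it has a unique zero $\eta(z)$, which is analytic in $z$. From now on $\eta=\eta(z)$, except when we take partial derivatives. We assume $z\in[0,1]$ until Section \ref{sec:below}.

Define
\[
g_A(x)=\PP(\Bin(X',x)\geq r\,|\,X'\geq r),\qquad g_B(y)=\PP(\Bin(Y',y)\geq k\,|\,Y'\geq k).
\]

\begin{lemma}\label{lem:tree}
We have $\rho<1$. The function $x\mapsto\int_0^x(g_A-g_B^{-1})$ is negative on $(0,1)$ and vanishes at $1$. On the planted tree, almost surely,
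\[
\Pcal^j(\ind)\downarrow\chi\qquad\text{and}\qquad\Pcal^j(\ind_{11})\uparrow\chi,
\]
where $\ind_{11}$ is the indicator of the links of type $11$. In particular, the core of this tree is its heavy part, and its free graph has an empty core.
\end{lemma}

\begin{proof}
We have $\int_0^1g_A=1-r/\EE[X|X>r]$, and similarly for $g_B$. So $\bar f=0$ means that $\int_0^1(g_A-g_B^{-1})=0$. Also
\[
g_A'(x)\propto x^{r-1}(1+t-tx)^{\ell-1},\qquad g_B'(y)\propto y^{k-1}e^{-\eta y}.
\]
The second derivative of $g=g_A\circ g_B$ has the sign of
\begin{equation}\label{eq:sign}
-(1/g_B')'+(g_A''/g_A')\circ g_B.
\end{equation}
This function is strictly decreasing, because $1/g_B'$ is strictly convex and $g_A'$ is log-concave.

Now $g(0)=0$ and $g(1)=1$, and $g'(0)=0$ because $kr\geq2$. The vanishing integral forces $g(y)>y$ somewhere. Hence $g(y)-y$ decreases, increases and decreases again, and changes sign exactly once in $(0,1)$. This proves the claim about the integral, and shows that $\rho=g'(1)<1$ and $g''(1)<0$. The last inequality reads
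\begin{equation}\label{eq:concave}
\frac{k-1-\eta}{\rho_B^1}+r-1-(\ell-1)t<0.
\end{equation}

Suppose that each zero sent by a child is raised to $1$ independently with probability $x$. Let $\bar g_A(x)$, respectively $\bar g_B(x)$, be the probability that a zero sent to the parent is then raised. We have $\bar g_A'(0)=\rho_A^0$, $\bar g_B'(0)=\rho_B^0$ and
\[
\bar g_A'(x)\propto(t+zx)^{r-1}(1-x)^{\ell-1},\qquad\bar g_B'(x)\propto(\eta+z\zeta x)^{k-1}e^{-\zeta x}.
\]
The analogue of (\ref{eq:sign}) is again decreasing. By (\ref{eq:rho}), its value at $0$ is
\[
\frac1t\Big(\frac{(k-1)z-\eta}{\rho_B^1}+(r-1)z-(\ell-1)t\Big).
\]
This is negative by (\ref{eq:concave}), since $z\leq1$. So $\bar g_A\circ\bar g_B$ is concave and lies below $x\mapsto\rho x$. Therefore $\Pcal^j(\ind)\downarrow\chi$.

Finally, starting from $\ind_{11}$, heavy nodes send ones after one step. A tight node sends its ones as soon as it has received its own. Following incoming ones backwards through tight nodes gives a branching process with two-step mean $\rho<1$, which dies out.
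\end{proof}

\subsection{Covariance operators}

Equip the functions on types with the inner product $\ip FG=\sum_i\mu_iF_iG_i$. For a star, let $\Sigma F$ be the sum of $F$ over its half-links. Define $C_A$ and $C_B$ by
\[
\ip F{C_AG}=c\,\mathrm{Cov}(\Sigma F,\Sigma G)\ \text{ for a hyperedge},\qquad
\ip F{C_BG}=\mathrm{Cov}(\Sigma F,\Sigma G)\ \text{ for a vertex}.
\]
The operator $C_B$ is positive definite. We write $C_A^{-1}$ for the inverse of $C_A$ on its range. Put $M_A=C_A-\Id$ and $M_B=C_B-\Id$.

Let $(V^A,\phi^A)$ and $(V^B,\phi^B)$ be centred Gaussian vectors with the covariances of $n^{-1/2}(\bN^A/\mu,f^A)$ and $n^{-1/2}(\bN^B/\mu,f^B)$ under $\QQ$. Thus $V^A$ and $V^B$ have covariances $C_A$ and $C_B$. Let $\gamma$ be the standard Gaussian density on functions of the types. For $z>0$, let $\gamma_B$ be the density of $(V^B,\phi^B)$.

\begin{lemma}\label{lem:cov}
We have $\lambda<1$, and the form $\ip v{(C_A^{-1}+C_B^{-1}-\Id)v}$ is positive definite on the range of $C_A$. The determinant of $\Id-M_BM_A$ is $(1-\rho)^2(1-\lambda)$ if $z>0$, and $(1-\rho)(1-\lambda)$ if $z=0$. If $z>0$, then $\sigma^2>0$ and
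\begin{equation}\label{eq:gauss}
\Lambda(s):=\EE\,\frac{\gamma_B(V^A,s-\phi^A)}{\gamma(V^A)}=\frac1{(1-\rho)\sqrt{1-\lambda}}\cdot\frac{e^{-s^2/2\sigma^2}}{\sqrt{2\pi\sigma^2}}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The spectrum.} Let $\mathsf AF(i)$ be the mean sum of $F$ over the other links of a hyperedge seen from a link of type $i$. Define $\mathsf B$ likewise for vertices. Then
\[
M_AF=\mathsf AF-\ip F1/c,\qquad M_BG=\mathsf BG-\ip G1.
\]
By the description of the planted tree, $\mathsf A$ maps functions of $x$ to functions of $y$, and $\mathsf B$ maps functions of $y$ to functions of $x$. Changing the message from the parent changes only the messages sent to pivotal children. Hence
\[
\mathsf AF(1y)-\mathsf AF(0y)=\rho_A^y\,(F(y1)-F(y0)),\qquad
\mathsf BG(x1)-\mathsf BG(x0)=\rho_B^x\,(G(1x)-G(0x)).
\]
So, modulo functions of $x$, both $\mathsf{BA}$ and $M_BM_A$ act as multiplication by $\rho$. This quotient has dimension $2$, or dimension $1$ if $z=0$. On functions of $x$, the matrix of $\mathsf{BA}$ is $\mathsf T$. On the same space $M_BM_A$ has rank at most one, because $M_B\ind_{y=0}=0$.

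To find the last eigenvalue, write $\mu_{xy}=\alpha_x\beta_yz^{\ind(x=y=0)}$, with $\alpha=(1,t)/(t+z)$ and $\beta=(\zeta,\eta)$. Put $F=\eta\,\partial_\eta\log\alpha_x\neq0$ and $G=\eta\,\partial_\eta\log\beta_y$. Differentiating the means of the two stars gives
\[
F+G=C_BG=C_AF+1-\lambda.
\]
Thus $M_BG=F$ and $M_AF=G-(1-\lambda)$. Since $G=1$ on $\{y=1\}$, we get $M_BM_AF=\lambda F$. This proves the formula for the determinant.

If $z=1$, then
\begin{equation}\label{eq:z1}
c=\frac{\eta}{h\,\PP(\Bin(h-1,p)\geq r)},\qquad p=\PP(\Poi(\eta)\geq k),
\end{equation}
and differentiation gives $\lambda=\rho$. If $z<1$, then $\EE Y=\eta(1+t)/(t+z)$ gives
\begin{equation}\label{eq:under}
\mathrm{Var}\,Y-\EE Y=\eta\,\partial_\eta\EE Y-\EE Y=-\frac{(1-z)\eta^2\,\partial_\eta t}{(t+z)^2}<0.
\end{equation}

\emph{Positivity.} For $0\leq s\leq1$, consider on the range of $C_A$ the form
\[
Q_s(v)=\ip v{(C_A^{-1}+(\Id+sM_B)^{-1}-\Id)v}.
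\]
The form $Q_0$ is positive definite. Suppose that $Q_s$ first becomes singular at some $s\leq1$, with null vector $v\neq0$. Put $G=(\Id+sM_B)^{-1}v$ and $F=v-G=sM_BG$. The null condition is $C_AF=v$, that is, $M_AF=G$. Hence $sM_BM_AF=F\neq0$.

As $s\rho<1$, it follows that $s\lambda=1$, so $z<1$. It also follows that $F$ is a function of $x$, and that $G$ is a function of $y$ with $G(11)\neq0$. By (\ref{eq:under}),
\[
\frac d{ds}Q_s(v)=-\ip G{M_BG}=G(11)^2(\EE Y-\mathrm{Var}\,Y)>0.
\]
So $Q_{s'}(v)<0$ for $s'$ just below $s$, a contradiction.

If $s\lambda=1$ for some $s\in(0,1]$, the corresponding eigenvector $F$ would give $Q_s(C_AF)=0$ with $C_AF\neq0$. Hence $\lambda<1$.

\emph{The Gaussian integral.} By positivity, $\Lambda$ is a multiple of a centred Gaussian density. Its total mass is
\[
\det(C_A+C_B-C_BC_A)^{-1/2}=\det(\Id-M_BM_A)^{-1/2}.
\]
To identify its variance, vary $\theta=\log z$ at fixed $c$, which is possible since $\lambda<1$. The two stars have laws proportional to $z^{f^A}\prod(\alpha_i')^{N_i}$ and $z^{f^B}\prod(\beta_i')^{N_i}/N_i!$, where
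\[
\alpha'=(1-p,p,1-p,p),\qquad\beta'=(\zeta,\zeta,\xi,\eta),\qquad\mu=\alpha'\beta'.
\]
Let $F$ and $G$ be the $\theta$-derivatives of $\log\alpha'$ and $\log\beta'$. Tilt the two Gaussian vectors by $e^{\ip F{V^A}+\phi^A}$ and $e^{\ip G{V^B}+\phi^B}$. The resulting translations are the $\theta$-derivatives of the corresponding star means. So $V^A$ and $V^B$ both move by $F+G$, and $\phi^A+\phi^B$ moves by $d\bar f/d\theta=\sigma^2$. Tilting $\gamma$ by $e^{\ip{F+G}{\cdot}}$ also translates it by $F+G$. Therefore $e^s\Lambda(s)$ is proportional to $\Lambda(s-\sigma^2)$, which identifies the variance.
\end{proof}

\begin{proposition}\label{prop:curve}
Along $\eta=\eta(z)$, the density $c$ decreases from $k/\ell$ at $z=0$ to $c^*$ at $z=1$, with $dc/dz<0$. As $z\to0$, we have $\sigma^2\sim k-\ell c$, and both are of order $z$.
\end{proposition}

\begin{proof}
Use $(c,z)$ as local coordinates. On the curve, $\partial_c\bar f>0$ by (\ref{eq:fbar}) and $\lambda<1$, while $z\,\partial_z\bar f=\sigma^2$. So $dc/dz<0$ for $z>0$. At $z=1$, the equations (\ref{eq:z1}) and $\bar f=0$ are those that define $c^*$ in \cite{L}.

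As in (\ref{eq:f}),
\[
\bar f+k-\ell c=c\,\EE(r-X)^++\EE(k-Y)^+-\mu_{00}=\frac zt\Big(1-\frac{\ell\zeta}{\ell+1}\Big)+O(z^2),
\]
and this function is analytic in $(c,z)$. At $z=0$ we have $\ell\zeta=\rho<1$. The remaining claims follow.
\end{proof}

\section{Interpolation and the local limit}\label{sec:interp}

Fix $z\in(0,1]$ and let
\[
a(s)=\EE z^{(\Bin(h,s)-r)^+},\qquad b(s)=\EE z^{(\Poi(s)-k)^+}.
\]
Since $a(p)=z^\ell Z_A/(t+z)^h$ and $b(\xi)=e^{-\xi}z^{-k}Z_B$, we have
\begin{equation}\label{eq:I}
-I(c)=c\log a(p)+\log b(\xi)+(1-z)p\xi.
\end{equation}
Let $p(s)$ be the value of $\PP(Y\geq k)$ when $\eta=zs$. Let $q(s)$ be the probability of $\{j\geq r\}$ under the law $\Bin(h-1,s)$ tilted by $z^{(j-r)^+}$. Both functions are increasing, and
\[
(\log b)'(s)=-(1-z)p(s),\qquad(\log a)'(s)=-\frac{(1-z)hq(s)}{1-(1-z)sq(s)}.
\]
So $a$ and $b$ are log-concave. The equation $c\,\EE[X;X>r]=\mu_{11}=zp\xi$ gives $c(\log a)'(p)=-(1-z)\xi$. Consequently
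\begin{equation}\label{eq:tangent}
a(s)e^{(1-z)s\xi/c}\leq a(p)e^{(1-z)p\xi/c}=:K_z,\qquad b(s)e^{(1-z)ps}\leq b(\xi)e^{(1-z)p\xi}.
\end{equation}

The right side of (\ref{eq:I}) is thus stationary in $p$ and $\xi$. Its derivative in $\log z$ is $\bar f$, and it vanishes at $z=1$. It follows that
\begin{equation}\label{eq:Iexp}
I'(c)=-\log a(p),\qquad I(c)=\tfrac12\sigma^2\log^2z+O(|\log z|^3)\quad\text{as }z\to1.
\end{equation}
In particular, $I(c)>0$ for $c>c^*$.

\begin{lemma}\label{lem:interp}
Let $G_0$ be any incidence graph and $U$ a nonempty set of its vertices. Form $G_1$ by adding $m'$ independent uniform hyperedges from $U^h$. Form $G_2$ by adding instead $\Poi(m'\xi/c)$ independent uniform loops in $U$. Then
\[
\EE z^{\Delta(G_1)}\leq K_z^{m'}e^{O(\sqrt{m'})}\,\EE z^{\Delta(G_2)},
\]
where the implicit constant does not depend on $G_0$ or $U$.
\end{lemma}

\begin{proof}
The function $f$ is supermodular, so it has a largest maximiser. Let $U(G)$ be the intersection of this maximiser with $U$. A loop at $v\in U$ increases $\Delta$ by $\ind(v\in U(G))$. By supermodularity, it can only enlarge $U(G)$. A new hyperedge $e$ increases $\Delta$ by at least $(|e\cap U(G)|-r)^+$, counting with multiplicity.

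Take independent uniform $v_1,v_2,\dots\in U$ and put $L=\lceil\sqrt{m'}\rceil$. Let $G^i$ be $G$ with loops added at $v_1,\dots,v_i$, and put $U_i=U(G^i)$. Define
\[
\bar\Delta(G)=\frac1L\sum_{i=0}^{L-1}\Delta(G^i),\qquad\psi(v)=\frac1L\sum_{i=0}^{L-1}\ind(v\in U_i).
\]
Define $s\in[0,1]$ by $|U|^{-1}\sum_{v\in U}z^{\psi(v)}=1-(1-z)s$. For a fixed $G$, we compare the effect on $\EE z^{\bar\Delta}$ of one hyperedge with that of $\Poi(\xi/c)$ loops.

The sets $U_i$ are nested. Hence a new hyperedge increases $\bar\Delta$ by at least the sum of the $\ell$ smallest values of $\psi$ on it. So it multiplies $z^{\bar\Delta}$ by at most the largest product of $\ell$ of its $h$ values $z^{\psi(v)}$. This maximum is convex in each value separately. Its mean can therefore only increase if each value is replaced by a $\{z,1\}$-valued variable with the same mean. This gives
\begin{equation}\label{eq:edge}
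\EE z^{\bar\Delta(G+e)}\leq\EE\big[z^{\bar\Delta(G)}a(s)\big]\leq K_z\,\EE\big[z^{\bar\Delta(G)}e^{-(1-z)s\xi/c}\big].
\end{equation}

Now add loops at uniform points $o_1,\dots,o_J$, where $J$ is $\Poi(\xi/c)$. They increase $\bar\Delta$ by $\sum_j\psi(o_j)+\mathcal E$, where
\[
\mathcal E=\frac1L\sum_{i<L}\sum_{j\leq J}\ind\big(o_j\in U(G^i+o_1+\dots+o_{j-1})\setminus U_i\big).
\]
In the term $(i,j)$ of $\EE[z^{\bar\Delta(G)}\mathcal E]$, exchange $o_1,\dots,o_{j-1}$ with $v_{i+1},\dots,v_{i+j-1}$. This preserves the joint law and changes $\bar\Delta(G)$ by at most $j$. Given $J$, the term is thus at most
\[
z^{-j}\,\EE\big[z^{\bar\Delta(G)}(|U_{i+j-1}|-|U_i|)\big]\big/(L|U|).
\]
The sum over $i$ telescopes, so $\EE[z^{\bar\Delta(G)}\mathcal E]\leq L^{-1}\EE[J^2z^{-J}]\,\EE z^{\bar\Delta(G)}$.

We have $z^{x+\mathcal E}\geq z^x-\mathcal E\log(1/z)$ for $x\geq0$. Given the $v_i$, the mean of $z^{\sum_j\psi(o_j)}$ is $e^{-(1-z)s\xi/c}\geq e^{-\xi/c}$. Therefore
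\[
\EE z^{\bar\Delta(G+o_1+\dots+o_J)}\geq(1-O(1/L))\,\EE\big[z^{\bar\Delta(G)}e^{-(1-z)s\xi/c}\big].
\]
Combine this with (\ref{eq:edge}) to replace the $m'$ hyperedges one at a time. The lemma follows because $0\leq\bar\Delta-\Delta\leq L$.
\end{proof}

Taking $G_0$ without hyperedges, and using that $\Delta$ increases with $m$, we obtain
\begin{equation}\label{eq:upper}
\EE z^{\Delta(G)}\leq e^{-nI(c)+o(n)}\qquad\text{for fixed }z\in(0,1]\text{ and }m\geq cn.
\end{equation}

It suffices to prove Theorem \ref{th:main} along sequences with $m/n\to c_\infty\in[c^*,k/\ell]$. Let $z_\infty$ correspond to $c_\infty$. Call an event \emph{negligible} if its intersection with $\{\Delta=0\}$ has probability at most $e^{-nI(c_\infty)-\Omega(n)}$. If $z_\infty=1$, we require this of the event itself, and we also allow $m<c^*n$. In that case (\ref{eq:upper}) is used with $z=1$, where it is trivial.

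We need two crude bounds. Given $\eps$, $K$ and $R$, the following hold with probability at least $1-e^{-Kn}$, for small $\delta$ and large $n$.
\begin{itemize}
\item Any $\delta n$ nodes meet at most $\eps n$ links. For vertices, use the union bound $2^{n+hm}\delta^{\eps n/2}$.
\item There are fewer than $\delta n$ disjoint cycles of length at most $R$. Here the union bound is $C^{\delta n}/\lceil\delta n\rceil!$.
\end{itemize}
Outside a negligible event, small sets therefore have small neighbourhoods. Moreover, all but a small proportion of the balls of a given radius are trees of bounded size. We refer to these facts as \emph{tightness}.

\begin{proposition}\label{prop:local}
Let $T$ be a possible ball of radius $2R$ around a vertex in a tree, with $R\geq1$. Let $\pi_z(T)$ be its probability in the planted tree, and let $n_T$ count the vertices of $G$ with this ball. For every $\delta>0$, the event $|n_T/n-\pi_{z_\infty}(T)|>\delta$ is negligible.
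\end{proposition}

\begin{proof}
Let $T$ have $e$ hyperedges, and $v$ vertices at depth less than $2R$. The vertices at depth $2R$ form its boundary. Let $\pi^0_c(T)$ be the probability of $T$ in the usual Poisson tree of density $c$. Put $L=\lfloor\eps n\rfloor$, and let $E$ be the event that the vertices $1,\dots,L$ have disjoint balls isomorphic to $T$. Direct counting gives
\[
\PP(E)\leq\big((1+O(\eps))\,\pi^0_{c_\infty}(T)\big)^L.
\]

Suppose first that $z_\infty<1$. Fix $z\in(z_\infty,1)$, with its parameters $c<c_\infty$, $p$ and $\xi$. Let the boundary vertices of $T$ send independent Bernoulli$(s)$ messages, and propagate them towards the root by the rule $\Pcal$. Let $S_i^\uparrow$ count the ones that $i$ receives from its children, and put
\[
W_T(s)=\EE\prod_{i\text{ not in the boundary}}z^{(S_i^\uparrow-w_i)^+}.
\]
We claim that
\begin{equation}\label{eq:lr}
\pi_z(T)=\pi_c^0(T)\,W_T(p)\,a(p)^{-e}\big(b(\xi)e^{(1-z)p\xi}\big)^{-v}.
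\end{equation}
To see this, put $(p_0,p_1)=(1-p,p)$ and $(\xi_0,\xi_1)=(\zeta,\xi)$. In the planted tree, the root has $\Poi(\xi_y)$ children sending $y$, reweighted by $z^{(S^\uparrow-k)^+}/b(\xi)$. A vertex sending $x$ has this law conditioned on an event of probability $p_x$. The children of a hyperedge sending $y$ send a compatible vector $(x_i)$ with probability $ch\,z^{(S^\uparrow-r)^+}\prod_ip_{x_i}/(a(p)\xi_y)$. In the product of these probabilities the factors $\xi_y$ cancel, and so do the factors $p_x$ away from the boundary. Finally $ch=\zeta+\xi-(1-z)p\xi$ by (\ref{eq:mu}). This proves (\ref{eq:lr}).

Condition on $E$ and on the $L$ balls. The other hyperedges are independent and uniform on the set $U$ of the $n-Lv$ vertices that are not interior to a ball. Keep only $m'=\lfloor cn\rfloor-Le$ of them, and apply Lemma \ref{lem:interp}. This leaves a forest with $\Poi(\xi')$ loops at each vertex of $U$, where $\xi'=m'\xi/(c|U|)=(1+O(\eps))\xi$.

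On a rooted forest, maximising $f$ from the leaves upwards gives $\Delta=\sum_i(S_i^\uparrow-w_i)^+$, with each loop counted as a received one. Hence, by (\ref{eq:tangent}),
\begin{align*}
\PP(\Delta=0\,|\,E)&\leq e^{o(n)}K_z^{m'}b(\xi')^{|U|}\,W_T(p(\xi'))^L\\
&\leq e^{o(n)}a(p)^{m'}\big(b(\xi)e^{(1-z)p\xi}\big)^{|U|}\,W_T(p(\xi'))^L.
\end{align*}
The odds of $p(\xi')$ are $t(z\xi',z)/z$. They differ from those of $p$ by a factor $1+O(\eps)$, uniformly in $z$. So $W_T(p(\xi'))=(1+O(\eps))W_T(p)$, also uniformly in $z$. With (\ref{eq:I}) and (\ref{eq:lr}), we obtain
\[
\PP(E,\Delta=0)\leq e^{-nI(c)+o(n)}\big(\pi_z(T)+O(\eps+c_\infty-c)\big)^L.
\]
If $z_\infty=1$, this bound holds for $\PP(E)$ itself with $z=1$, because $\pi_1=\pi^0_{c^*}$.

Write $\pi=\pi_{z_\infty}(T)$ and suppose that $n_T\geq(\pi+\delta)n$. For small $\eps$, tightness provides at least $((\pi+\delta/2)n)^L$ ordered $L$-tuples of vertices with disjoint balls isomorphic to $T$. For $z$ close to $z_\infty$, Markov's inequality bounds the probability of this, together with $\Delta=0$ if $z_\infty<1$, by
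\[
e^{-nI(c)+o(n)}\Big(\frac{\pi+\delta/4}{\pi+\delta/2}\Big)^L.
\]
Choose $\eps$ first and $z$ afterwards. By continuity of $I$, the upper deviation is negligible.

By tightness, finitely many trees account for all but a small proportion of the vertices. A lower deviation for $T$ therefore forces an upper deviation for one of them.
\end{proof}

\section{From the local limit to the core}\label{sec:core}

The core is not a continuous function of the local limit, so Proposition \ref{prop:local} does not yet determine $\chi^*$. We first study the \emph{configuration model}, a uniform matching between $N$ half-links attached to $A$ and $N$ half-links attached to $B$. The degrees $d_i$ are given, and $N\to\infty$.

\begin{lemma}\label{lem:kernel}
Suppose that $\sum_i2^{d_i}=O(N)$, and mark some nodes. On each side form the sum $N^{-1}\sum d_i(d_i-1)$ over the marked nodes, and suppose that the product of these two sums is at most a constant less than $1$. Then there is $\eps>0$ with the following property. For each fixed $J\geq1$, with probability $1-O(N^{-J})$, no subgraph with at most $\eps N$ links has minimum degree at least $2$, excess $j\geq J$, and at most $3j$ unmarked nodes of degree $2$.
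\end{lemma}

\begin{proof}
Discard the components that are cycles. There remain $s\leq5j$ nodes that are unmarked or have degree at least $3$ in the subgraph. They are joined by $s+j$ paths with marked interiors.

These nodes and the half-links they use can be chosen in at most $(CN)^s/s!$ ways. The half-links can be paired in at most $(12j)^{s+j}$ ways. Each link costs a factor of at most $1/((1-\eps)N)$. For small $\eps$, the sum over the possible paths joining one pair is then a convergent geometric series, bounded by $C/N$. So the expected number of such subgraphs of excess $j$ is at most $(C'j/N)^j$. Sum over $J\leq j\leq\eps N$.
\end{proof}

We use the following law of large numbers. Let bipartite graphs with $N$ links converge locally to a unimodular bipartite Galton--Watson tree. Let the degree and threshold of a node have the joint laws $(D^A,w^A)$ and $(D^B,w^B)$ on the two sides, and assume that degrees and thresholds are uniformly integrable. Then
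\begin{equation}\label{eq:LLM}
\limsup\frac\Delta N\leq\max_{x\in[0,1]}\min_{y\in[0,1]}\Big(\frac{\EE(\Bin(D^A,x)-w^A)^+}{\EE D^A}+\frac{\EE(\Bin(D^B,y)-w^B)^+}{\EE D^B}-xy\Big).
\end{equation}
This follows from \cite[Theorem 1]{LLM}, with unit link capacities and node capacities $D^A-w^A$ and $w^B$. In our notation, that theorem identifies the limit as the largest value of the bracket at a stationary point. The bracket is convex in $y$, which gives (\ref{eq:LLM}). Moving a threshold outside $[0,D]$ to the nearest end of that interval changes both sides equally.

\begin{lemma}\label{lem:core}
Consider a configuration model with thresholds $r$ and $k$. Suppose that its two degree distributions converge, together with their means, to the laws of $X$ given $X>r$ and of $Y$ given $Y>k$.

(i) W.h.p., $\Delta=o(N)$.

(ii) Suppose also that $d_i>w_i$ for all $i$, that $\sum_i2^{d_i}=O(N)$, and that $f(A\cup B)\leq0$. Then $\PP(\Delta\geq J)=O(N^{-J})$ for each fixed $J\geq1$.
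\end{lemma}

\begin{proof}
Independently for each link, replace it with probability $\eps$ by a loop at its end in $A$, and with probability $\eps$ by a loop at its end in $B$. Normalised by the original $N$, the bracket in (\ref{eq:LLM}) becomes
\[
\Psi_\eps(x,y)=\int_0^{\eps+(1-2\eps)x}g_A+\int_0^{\eps+(1-2\eps)y}g_B-(1-2\eps)xy.
\]
Take $y=g_B^{-1}(x)$. Then $\Psi_0=\int_0^x(g_A-g_B^{-1})\leq0$ by Lemma \ref{lem:tree}, which proves (i).

This integral vanishes only at $x=0$ and $x=1$. At both points, so does
\[
\partial_\eps\Psi_\eps|_{\eps=0}=(1-2x)g_A(x)+(1-2y)g_B(y)+2xy.
\]
Hence $\max_x\Psi_\eps(x,g_B^{-1}(x))=o(\eps)$. By Azuma's inequality, for fixed $\delta>0$ and small $\eps$, the perturbed graph has $\Delta<\eps\delta N/2$ except with exponentially small probability.

On the other hand, if $b$ links leave a set $W$, the perturbation increases $f(W)$ by $\Bin(b,\eps)$. So, except with exponentially small probability, every $W$ with $f(W)\geq0$ in the original graph has at most $\delta N$ links leaving it.

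Such a set is very small or very large. To see this, let $H$ be the binary entropy, and note that $\alpha^{d/d_0}+(1-\alpha)^{d/d_0}\leq1$ for $d\geq d_0$. A side with minimum degree $d_0$ therefore has at most $e^{NH(\alpha)/d_0}$ subsets of total degree $\alpha N$. If $W$ has total degree $\alpha N$ in $A$, the probability that at most $\delta N$ links leave it is at most $e^{-N(H(\alpha)-o_\delta(1))}$. Its total degree in $B$ must then be within $\delta N$ of $\alpha N$. As $\frac1{r+1}+\frac1{k+1}<1$, a union bound excludes any range $\alpha\in[\eps',1-\eps']$ once $\delta$ is small.

For the remaining sets we use Lemma \ref{lem:kernel}, marking the nodes with $d_i=w_i+1$. The product in that lemma tends to $\rho<1$. Let $f(W)\geq J$.

If $W$ is small, replace it by its core. Its excess $j$ is at least $J$. All degrees are at least $2$, and those on one side are at least $3$. Summing $d\leq3(d-2)$ over that side gives $e(W)\leq6j$. So at most $3j$ nodes have degree $2$.

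If the complement $W'$ of $W$ is small, then
\[
e(W')-\sum_{i\in W'}(d_i-w_i)=f(W)-f(A\cup B)\geq J.
\]
The inequality survives the deletion of nodes of degree at most $1$ from $W'$. The remaining graph has excess at least $J$ plus its number of unmarked nodes. In both cases Lemma \ref{lem:kernel} applies.
\end{proof}

\begin{proposition}\label{prop:loc}
Let $\mu$ correspond to $z_\infty$. For every $\delta>0$, the event $|\bN(\chi^*)-n\mu|>\delta n$ is negligible. So is the event that the degree counts of the core differ by more than $\delta n$ from the planted means for heavy nodes.
\end{proposition}

\begin{proof}
Let $G_R$ be the graph left after $R$ parallel rounds of peeling. Given the deleted part and the remaining degrees, it is a configuration model. Let $\mathcal D$ be the event that its degree counts are within $\eps_2n$ of the planted means for heavy nodes, in the $\ell^1$ norm with weight $j+1$ on degree $j$. By Lemma \ref{lem:tree}, Proposition \ref{prop:local} and tightness, the complement of $\mathcal D$ is negligible when $R$ is large.

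On $\mathcal D$, continue peeling one link at a time, as in \cite{JL}. Choose a half-link at a node whose degree is at most its threshold, reveal its partner, and delete the link. Let $L_A$ and $L_B$ count the available half-links on the two sides. Fix a small $\eps_1\gg\eps_2$.

During the first $\eps_1n$ steps, a step started in $A$ lowers $L_A$ by one. It raises $L_B$ by at most $k$, and by at most $\rho_B^1+O(\eps_1)$ on average. The symmetric statement holds for steps started in $B$. Since $\rho_A^1\rho_B^1<1$, some positive combination of $L_A$ and $L_B$ has negative drift. It starts at $O(\eps_2n)$. By Azuma's inequality, the process lasts $\eps_1n$ steps with probability at most $e^{-\beta n}$, where $\beta>0$ depends on $\eps_1$ but not on small $\eps_2$.

For any $\eps_3>0$, Lemma \ref{lem:core}(i) gives $\PP(\Delta\leq\eps_3n\,|\,\mathcal D)\geq1/2$ when $\eps_2$ is small and $n$ is large. Take $z$ as in the proof of Proposition \ref{prop:local}. By (\ref{eq:upper}),
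\[
\PP(\mathcal D)\leq2z^{-\eps_3n}e^{-nI(c)+o(n)}.
\]
Choosing $z$, $\eps_3$, $\eps_2$ and $R$ in this order makes the bound at most $e^{-nI(c_\infty)+\beta n/2}$. Thus, outside a negligible event, the core differs from $G_R$ by at most $\eps_1n$ links. This proves the second claim.

For the first, use $\Pcal^j(\ind_{\rm core})\leq\chi^*\leq\Pcal^j(\ind)$. On the planted tree, both bounds converge to $\chi$ by Lemma \ref{lem:tree}. Fix $j$ large and then $\eps_1$ small. By tightness, replacing the core by $G_R$ in the lower bound changes only a small proportion of the messages. Both bounds are then local functions, and Proposition \ref{prop:local} applies.
\end{proof}

\section{Application to orientability of random hypergraphs}\label{sec:final}

From now on, all parameters correspond to $c=m/n$, so that $z\to z_\infty$. Fix a small $\delta>0$, and let $\mathcal N$ be the event that $\bN^A=\bN^B$ and $|\bN^A-n\mu|\leq\delta n$. Given the stars, let $\Gamma$ be the probability that the matching is simple, satisfies (a) and (b) of Lemma \ref{lem:max}, and has $\Delta=0$ on its heavy nodes.

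Peeling shows that a nonempty free graph with an empty core has $\sum w_i'-N_{00}\geq1$. If $u=0$, it follows from (\ref{eq:f}) that $\chi^*$ has no free node when $\Delta=0$. So Lemmas \ref{lem:max} and \ref{lem:count} and Proposition \ref{prop:loc} give, in all cases,
\begin{equation}\label{eq:master}
e^{nI(c)}\,\PP(\text{simple},\Delta=0)=\sum_{d\geq0}z^d\,\EE_\QQ\Big[\frac{\Gamma}{\Pi(\bN^A)};\ \mathcal N,\ f^A+f^B=-d\Big]+e^{-\Omega(n)}.
\end{equation}

Call the stars \emph{typical} if their empirical laws are within $n^{-1/3}$ of the planted laws in total variation, and $\sum_i2^{d_i}\leq Kn$ for a suitable constant $K$. This fails with probability $O(n^{-10})$.

\subsection{Proof of Theorem \ref{th:main} when $z_\infty>0$}\label{sec:bulk}

\emph{The matching.} Take typical stars in $\mathcal N$ with $f^A+f^B\leq0$. The heavy graph has $\Delta=0$ w.h.p.\ by Lemma \ref{lem:core}(ii).

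The matched graph converges locally to the planted tree. By Lemma \ref{lem:tree}, the core of the free graph therefore has $o(n)$ links w.h.p. Mark the free nodes with $w_i'=1$. The product in Lemma \ref{lem:kernel} tends to $\rho_A^0\rho_B^0=\rho$, and all nodes of degree $2$ in the free core are marked. So w.h.p.\ this core is a union of cycles, and (a) is equivalent to the absence of marked free cycles.

By the usual factorial moment computation, the numbers of cycles with given lengths and labels converge to independent Poisson variables. For length $2j$, the means are
\[
\frac{\rho^j}{2j}\ \text{ (marked free)},\qquad\frac{\rho^j}j\ \text{ (directed tight)},\qquad\frac{\tr(\mathsf{BA})^j}{2j}=\frac{\tr\mathsf T^j+2\rho^j}{2j}\ \text{ (all)}.
\]
Long cycles of the first two kinds can be ignored. Their expected number decays geometrically up to length $\log^2n$, and w.h.p.\ there is no path of either kind of that length.

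Simplicity is equivalent w.h.p.\ to the absence of cycles of length at most $2j_h$. By (\ref{eq:simple}) and (\ref{eq:kappa}),
\begin{equation}\label{eq:Gamma}
\Gamma=(1-\rho)^{3/2}\kappa\,\PP(\text{simple})+o(1).
\end{equation}

\emph{The stars.} We claim that, uniformly for $j=O(\sqrt n)$,
\begin{equation}\label{eq:LLT}
W_j:=\EE_\QQ\big[\Pi(\bN^A)^{-1};\ \mathcal N,\ f^A+f^B=j\big]=n^{-1/2}\big(\Lambda(j/\sqrt n)+o(1)\big).
\end{equation}
The differences between the possible contributions of one vertex star to $(\bN^B,f^B)$ generate $\ZZ^4\times k\ZZ$. Condition on the hyperedge stars and put $v=(\bN^A-n\mu)/(\mu\sqrt n)$. For bounded $v$, the lattice local limit theorem and Stirling's formula show that the conditional expectation in (\ref{eq:LLT}) is
\[
\frac{k\,\ind(f^A\equiv j\bmod k)}{\sqrt n}\bigg(\frac{\gamma_B\big(v,(j-f^A+\EE f^A)/\sqrt n\big)}{\gamma(v)}+o(1)\bigg).
\]
Here we used $\EE f^A+\EE f^B=n\bar f=0$. The variable $(X-r)^+$ takes both values $0$ and $1$. By characteristic functions, $f^A\bmod k$ is therefore asymptotically uniform and independent of the Gaussian limit $(V^A,\phi^A)$.

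It remains to check uniform integrability. For $|\bN^A-n\mu|\leq\delta n$, tilt the vertex stars so that $\bN^B$ has mean $\bN^A$, and apply the local limit theorem again. This bounds the conditional expectation by
\begin{equation}\label{eq:dom}
Cn^{-1/2}\exp\Big(\tfrac12\ip v{(\Id-C_B^{-1})v}+C\delta|v|^2\Big).
\end{equation}
The vector $v$ lies in the range of $C_A$. On the same region, Chernoff's bound gives $\QQ(\ip v{C_A^{-1}v}\geq y)\leq C_\eps e^{-(1-\eps)y/2}$, where $\eps\to0$ as $\delta\to0$. The positivity in Lemma \ref{lem:cov} now gives uniform integrability for small $\delta$, and (\ref{eq:LLT}) follows.

The same argument without the last coordinate gives $\sum_jW_j=\int\Lambda+o(1)$. Hence the terms with $|j|>K\sqrt n$ have arbitrarily small total mass when $K$ is large. They can also be ignored in (\ref{eq:master}), because $z^d$ is non-increasing in $d$. Atypical stars with bounded $v$ contribute $O(n^{-8})$.

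Substitute (\ref{eq:gauss}), (\ref{eq:Gamma}) and (\ref{eq:LLT}) into (\ref{eq:master}), and divide by $\PP(\text{simple})$. We obtain
\[
P_{n,m}\sim\kappa\sqrt{\frac{1-\rho}{1-\lambda}}\,e^{-nI(c)}\sum_{d\geq0}z^d\frac{e^{-d^2/(2n\sigma^2)}}{\sqrt{2\pi n\sigma^2}}.
\]
Since $u\to\infty$, this is the required formula.

\subsection{Proof of Theorem \ref{th:main} when $z_\infty=0$}

Here $u=o(n)$. By Proposition \ref{prop:curve}, $u$ is of order $nz$ and $\Theta_n\sim u^ue^{-u}/u!$. We evaluate (\ref{eq:master}) by first fixing the free graph $F$, including its thresholds.

\emph{The other three types.} Consider the numbers of free hyperedges and of free vertices, and the numbers of ones that they receive. Let $\Xi$ be the deviation of this vector from its mean under $\QQ$. On the event in (\ref{eq:master}), the graph $F$ has $O(\delta n)$ nodes by (\ref{eq:f}), so $|\Xi|=O(\delta n)$.

Given $F$, the other stars are independent, and their laws converge to the planted laws at $z=0$. The means of $\bN^A$ and $\bN^B$ on the types $10,01,11$ are shifted by $O(|\Xi|)$. Repeat the computation of Section \ref{sec:bulk} on these three types, without the coordinate $f$. The vertex lattice is now $\ZZ\times k\ZZ\times\ZZ$. Its index cancels as before, since $N_{01}^A\bmod k$ is asymptotically uniform.

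Equation (\ref{eq:dom}), with shifted centres and without the factor $n^{-1/2}$, bounds the contribution of these types by $Ce^{C|\Xi|^2/n}$. If $|\Xi|=o(\sqrt n)$, the Gaussian factor is asymptotic to $((1-\rho)(1-\lambda))^{-1/2}$, by Lemma \ref{lem:cov}. If in addition $F$ is a forest, its $o(n)$ nodes do not affect simplicity w.h.p. The cycle means are then $\rho^j/j$ for directed tight cycles and $(\tr\mathsf T^j+\rho^j)/2j$ for all cycles. In this case the contribution is
\begin{equation}\label{eq:rest}
\kappa\sqrt{\frac{1-\rho}{1-\lambda}}\;\PP(\text{simple})+o(1).
\end{equation}
This settles the case $u=0$, where $F$ is empty. Assume now that $u\geq1$.

\emph{The weight of the free graph.} The numbers of free hyperedges and of free vertices are binomial. Replace them by Poisson variables with the same means. The ratio of the binomial to the Poisson probabilities is bounded, and it tends to $1$ when $|\Xi|=o(\sqrt n)$.

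For a node $i$ of $F$, let $\nu_i$ be the expected number of free stars with its side, its threshold $w_i'$ and its degree $d_i$ in $F$. For a connected graph $K$, put
\[
\omega(K)=\frac{\prod_{i\in K}\nu_i\,d_i!}{|\Aut K|\,(n\mu_{00})^{e(K)}},\qquad s(K)=\sum_{i\in K}w_i'-e(K),
\]
where automorphisms also act on links. Suppose that $F$ has $n_K$ components isomorphic to $K$. The probability of $F$, divided by the factor $\PP(\Poi(n\mu_{00})=N_{00})$ of $\Pi$, is
\begin{equation}\label{eq:forest}
e^{-\nu}\prod_K\frac{\omega(K)^{n_K}}{n_K!},\qquad\nu=m\,\PP(X<r)+n\,\PP(Y<k)-n\mu_{00}.
\end{equation}
By (\ref{eq:f}), the constraint $f^A+f^B=-d$ reads $\sum_Kn_Ks(K)=u-d$.

In the free part of the planted tree, a vertex has $\Poi(\zeta)$ children, and a hyperedge has $\ell$ children with probability $1-O(z)$. As $\ell\zeta=\rho+o(1)$, this branching process is uniformly subcritical. Its size has a uniform exponential moment.

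For a tree $K$, the quantity $|K|\,\omega(K)$ is the expected number of free nodes times the probability that the process started from a free node is $K$. Similarly, $e(K)\omega(K)$ is $n\mu_{00}$ times the corresponding probability from a link. Subtracting gives $\sum_{\rm trees}\omega(K)=\nu$. Thus (\ref{eq:forest}), restricted to forests, is exactly the law of a Poisson process of trees with intensity $\omega$. By the same identities, under this law $\EE\,\Xi=0$ and $\EE\sum n_Ks(K)=u$.

\emph{The sum over forests.} The expected number of free nodes with threshold $w'$ is $O(nz^{w'})$. A tree has $s(K)=1+\sum(w_i'-1)$. Hence $\sum n_Ks(K)$ is a Poisson variable of mean $(1-O(z))u$ plus an independent variable of mean and variance $O(zu)$. It follows, both for bounded $u$ and for $u\to\infty$, that
\[
\PP\Big(\sum n_Ks(K)=u\Big)\sim\frac{u^ue^{-u}}{u!}.
\]
For small $\theta$, we have $\EE e^{\theta\cdot\Xi}\leq e^{Cu|\theta|^2}$. After this tilt, the number of trees with $s(K)=1$ is still Poisson with mean of order $u$. Therefore, for all $j$ and all $y\geq0$,
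\begin{equation}\label{eq:bern}
\PP\Big(|\Xi|\geq y,\ \sum n_Ks(K)=j\Big)\leq Cu^{-1/2}e^{-\min(y^2/u,\,y)/C}.
\end{equation}
As $u=o(n)$ and $\delta$ is small, this decay outweighs $e^{C|\Xi|^2/n}$ on the range $|\Xi|=O(\delta n)$. So only forests with $|\Xi|=o(\sqrt n)$ matter. The terms with $d\geq1$ contribute $O(zu^{-1/2})$. Altogether, forests contribute $(1+o(1))u^ue^{-u}/u!$ times (\ref{eq:rest}).

\emph{Components with cycles.} Such a component $K$ costs an extra factor of at most $e^{C\delta|K|}$ in the bound $Ce^{C|\Xi|^2/n}$, after increasing $C$. By (\ref{eq:forest}) and (\ref{eq:bern}), it remains to show that
\begin{equation}\label{eq:cyc}
\sum_K\omega(K)e^{C\delta|K|}=o(1).
\end{equation}
The sum is over the connected $K$ that have an empty core, excess $j\geq0$ and $O(\delta n)$ links. An empty core implies $s(K)\geq1$, that is, $\sum_i(w_i'-1)\geq j+1$.

Fix a small $z_0>0$, and multiply the weight of each node by $e^{C\delta}(z_0/z)^{w_i'-1}$. Nodes with $w_i'\geq2$ then have relative weight $O(z_0)$. The generating functions of pendant trees solve a small perturbation of the system $T_B=e^{\zeta(T_A-1)}$, $T_A=T_B^\ell$. Its solution $(1,1)$ is stable, since $\ell\zeta<1$. So these generating functions stay close to $1$, and the weights of paths decorated with pendant trees still decay geometrically.

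The count in Lemma \ref{lem:kernel} now bounds the modified weight of all connected graphs of excess $j\geq0$ by $C(Cj/(nz))^j$. Undoing the modification gains a factor $(z/z_0)^{j+1}$. Hence the sum in (\ref{eq:cyc}) is at most
\[
C'z\sum_{j=O(\delta n)}(C'j/n)^j=O(z).
\]
This completes the proof of Theorem \ref{th:main}.

\subsection{Proof of Theorem \ref{th:below}}\label{sec:below}

Here probabilities refer to $H_{n,m,h}$. By (\ref{eq:simple}), upper bounds for independent hyperedges remain valid up to a constant factor. Put $x=(c^*-c)\sqrt{nI''(c^*)}$. We first show that, for each fixed $J\geq1$ and for $m\leq c^*n+\log n$,
\begin{equation}\label{eq:tail}
\PP(\Delta\geq J)=(1+o(1))\bar\Phi(x)+O(n^{-J}).
\end{equation}
By monotonicity, we may assume that $m\geq c^*n-\sqrt n\log n$. The curve of Proposition \ref{prop:curve} extends analytically past $z=1$, so we can still choose $z\to1$ with $c=m/n$.

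Lemma \ref{lem:count} and the computations of Section \ref{sec:bulk} apply along such a sequence. Proposition \ref{prop:loc} holds without the event $\Delta=0$, since $z_\infty=1$. At $z=1$ we have $\lambda=\rho$. We also have $\kappa=1$, because $\mathsf T$ has eigenvalues $ch(h-1)$ and $\rho$. Omitting the condition on the heavy graph from $\Gamma$, we get, for $z\geq1$ and fixed $j$,
\[
\PP(f(\chi^*)\geq j)\sim e^{-nI(c)}\sum_{d\geq j}z^{-d}\frac{e^{-d^2/(2n\sigma^2)}}{\sqrt{2\pi n\sigma^2}}\sim\bar\Phi(x).
\]
The last step uses (\ref{eq:Iexp}). If $z<1$, then $x\to0$, and we apply the same estimate to the complementary event.

Now $\Delta\geq f(\chi^*)$. With independent hyperedges, the core is a configuration model given its degrees. Except with probability $O(n^{-J})$, these degrees satisfy the degree assumptions of Lemma \ref{lem:core}, by Proposition \ref{prop:loc} and a moment bound for $\sum_i2^{d_i}$. Hence $\PP(\Delta\geq J,\,f(\chi^*)\leq0)=O(n^{-J})$, and (\ref{eq:tail}) follows.

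\emph{Small obstructions.} Let $F$ be a minimal non-orientable hypergraph, and let $W$ be a minimal set of its nodes with $f(W)>0$. Then $W$ is connected, contains every hyperedge of $F$, and has all degrees above the thresholds. Let $j$ be its excess. As in Lemma \ref{lem:core}, $e(W)\leq6j$, so $|W|\leq5j$. The excess of $F$ is at least $j$. Thus only finitely many $F$ have a given excess, and $\mathcal O$ is finite.

The first term in Theorem \ref{th:below} is asymptotic to the expected number $E_n$ of copies of members of $\mathcal O$. The intersection of two distinct copies omits a node of the connected $2$-core of one of their incidence graphs. So it has excess less than $j_0$, and their union has excess more than $j_0$. By Bonferroni's inequalities, some copy is present with probability $(1+o(1))E_n$.

\emph{Upper bound.} The minimal $F\notin\mathcal O$ with $j\leq j_0$ are finite in number, and they occur with probability $O(n^{-j_0-1})$. The expected number of sets $W$ of excess $j$ is at most
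\[
\sum_{s\leq5j}\frac{(Cn)^s}{s!}\Big(\frac{Cj}n\Big)^{s+j}\leq\Big(\frac{C'j}n\Big)^j.
\]
For small $\eps'$, the range $j_0<j\leq\eps'n$ therefore also contributes $O(n^{-j_0-1})$.

If $j>\eps'n$, tightness shows that $W$ contains a positive proportion of the vertices. Adding $\lfloor\log n\rfloor$ random hyperedges then gives $\Delta\geq j_0+1$ with probability $1-o(1)$. By (\ref{eq:tail}), this case has probability at most $(1+o(1))\bar\Phi(x)+O(n^{-j_0-1})$.

\emph{Lower bound.} Take $J>j_0+\ell\max_{F\in\mathcal O}m(F)$. Given a fixed copy of a member of $\mathcal O$, the event $\Delta\geq J$ requires the other hyperedges to be non-orientable. By (\ref{eq:tail}), this has probability $O(\bar\Phi(x))+o(1)$. So the probability that some copy is present and $\Delta\geq J$ is $o(E_n+\bar\Phi(x))$. The union of these two events therefore has probability $(1+o(1))(E_n+\bar\Phi(x))$, which concludes the proof.

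\end{document}
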